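\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\av}{\mathcal A}

\begin{document}

\title[Zero-free regions in half-integral weight]{$L$-functions of half-integral weight with no zeros outside the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F37, 11F66; Secondary 11M41, 11N37.}
\keywords{Half-integral weight, zero-free regions, Davenport--Heilbronn phenomenon, multiplicative functions, resonance method}

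\begin{abstract}
Booker and Thorne proved that the $L$-function of a cusp form of integral weight has zeros in its half-plane of absolute convergence unless the form is a Hecke eigenform. We show that this principle fails in half-integral weight. In every sufficiently large weight $k+\frac12$ there is an eigenform on $\Gamma_0(4)$ whose $L$-function has no Euler product and yet has a zero-free region of de la Vall\'ee Poussin type. Moreover, all forms in a non-empty open set have no zeros in $\Re s\ge1$. The main step is the estimate $\sum_{n\le x}c(n)h(n)\ll x(\log x)^{-9/8+\eps}$ for the normalized Fourier coefficients $c(n)$, uniformly over multiplicative functions $h$ with $|h|\le1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be an integer and put $\kappa=k+\frac12$. For $4\mid N$, let $S_\kappa(N,\chi)$ be Shimura's space \cite{Sh} of cusp forms of weight $\kappa$, level $N$ and character $\chi$. We attach to a form
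\[
g(z)=\sum_{n=1}^\infty c_g(n)n^{(\kappa-1)/2}e(nz)
\]
in this space the Dirichlet series
\[
L(s,g)=\sum_{n=1}^\infty\frac{c_g(n)}{n^s},\qquad s=\sigma+it.
\]
It converges absolutely for $\sigma>1$ and extends to an entire function. In the space $S_\kappa(4)$ of level $4$ and trivial character, one has
\begin{equation}\label{fe}
\Lambda(s,g):=\pi^{-s}\Gamma\Big(s+\frac{\kappa-1}2\Big)L(s,g)=\Lambda(1-s,g|W_4),
\end{equation}
where $(g|W_4)(z)=(-2iz)^{-\kappa}g(-1/4z)$. Thus $L(s,g)$ has the same kind of functional equation as the $L$-function of a form of integral weight. However, even for a Hecke eigenform it has no Euler product.

The classical reason for an $L$-function not to vanish in $\sigma>1$ is its Euler product, and a long line of work shows that in many families this is the only reason. Davenport and Heilbronn \cite{DH} found zeros with $\sigma>1$ for Hurwitz and Epstein zeta functions. Conrey and Ghosh \cite{CG} did so for the $L$-function of the square of Ramanujan's $\Delta$. Saias and Weingartner \cite{SW} proved that a Dirichlet series with periodic coefficients has such zeros unless it is a Dirichlet $L$-function times a Dirichlet polynomial. For modular forms, Booker and Thorne \cite[Theorem 1.1]{BT} showed that a cusp form of integral weight on $\Gamma_1(N)$ whose normalized $L$-function does not vanish in $\sigma>1$ must be an eigenfunction of $T_p$ for all $p\nmid N$. Its $L$-function then has an Euler product away from $N$. They also treated polynomials in automorphic $L$-functions, and Righetti \cite{Rig} extended this to an axiomatic class of Euler products.

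Less is known in half-integral weight. Yoshida \cite{Yo} computed examples with zeros off the critical line. There are lower bounds for the number of zeros on that line, for instance by Ribeiro \cite{Rib}. Ramakrishnan and Shankhadhar \cite{RSh} and Choie and Kohnen \cite{CK} produce eigenforms whose $L$-function does not vanish at a prescribed point. The results of \cite{BT,Rig} do not apply, since they concern finite combinations of Euler products.

This leaves the question of whether the Davenport--Heilbronn phenomenon persists in half-integral weight: must $L(s,g)$ have zeros in $\sigma>1$? To our knowledge the question has remained open. The results above suggest that the answer should be yes. We prove that it is no.

\begin{theorem}\label{main}
There are absolute constants $k_0$ and $\delta>0$ such that for every $k\ge k_0$ there is a form $G\in S_\kappa(4)$ with the following properties.
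\begin{enumerate}
\item[(i)] $G$ is an eigenfunction of $W_4$ and of $T(p^2)$ for all odd primes $p$.
\item[(ii)] $L(s,G)$ has no Euler product, and its abscissa of absolute convergence is $1$.
\item[(iii)] $|L(s,G)|\asymp1$ for $\sigma\ge1$, and $L(s,G)$ does not vanish in the region
\[
\sigma\ge1-\frac{\delta}{\log(k+|t|)}.
\]
\end{enumerate}
In particular, all zeros of $\Lambda(s,G)$ lie in the strip $0<\sigma<1$. If $k\ge k_0$ is even, there is also a Hecke eigenform $g$ in Kohnen's plus space with $|L(s,g)|\asymp1$ for $\sigma\ge1$.
\end{theorem}

By Bohr's equivalence theorem, a Dirichlet series takes the same values in $\sigma>1$ as its twists by unimodular completely multiplicative functions. The earlier results construct a twist that vanishes. To rule out zeros we have to control all twists at once, and this is done by the next theorem.

\begin{theorem}\label{orth}
Let $k\ge2$, $g\in S_\kappa(N,\chi)$ and $\eps>0$. Uniformly for $x\ge2$ and for multiplicative functions $h$ with $|h|\le1$, we have
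\[
\sum_{n\le x}c_g(n)h(n)\ll_{g,\eps}\frac{x}{(\log x)^{9/8-\eps}}.
\]
Consequently the series $L(s,g)$ converges uniformly, and is bounded, in the closed half-plane $\sigma\ge1$.
\end{theorem}

There is also an explicit zero-free example. For even $k$, let $P_k$ be the first Poincar\'e series of the plus space, normalized as in \eqref{poincare} below.

\begin{theorem}\label{poin}
For even $k\to\infty$ we have $L(s,P_k)=1+O(k^{-1/20})$, uniformly in $\sigma\ge1$.
\end{theorem}

Two comments may help to compare these results with the case of integral weight.

\begin{enumerate}
\item \textbf{Forms that are not eigenforms.} By Theorem \ref{orth}, $\sup_{\sigma\ge1}|L(s,g)|$ is a norm on the finite-dimensional space $S_\kappa(4)$. Hence every form close enough to $G$ has no zeros in $\sigma\ge1$. For large $k$ the eigenforms lie in finitely many proper subspaces, so almost all of these forms are not eigenforms. Non-vanishing in $\sigma>1$ therefore implies neither an Euler product nor the Hecke eigenform property.

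\item \textbf{The exponent $9/8$.} Taking $h$ to be supported on $1$ and on the primes in $(x/2,x]$, we obtain
\[
\sum_{x/2<p\le x}|c_g(p)|\ll_{g,\eps}x(\log x)^{-9/8+\eps}.
\]
So $\sum_p|c_g(p)|/p$ converges, whereas the corresponding sum diverges for a newform of integral weight. For an eigenform in the plus space, Waldspurger's formula and the Keating--Snaith heuristics \cite{KS} predict the order $x(\log x)^{-9/8}$ for the sum displayed above. We thus expect the exponent to be optimal, but we do not prove this.
\end{enumerate}

The proof of Theorem \ref{orth} uses the bilinear method of Daboussi and Delange \cite{DD}, Montgomery and Vaughan \cite{MV} and K\'atai \cite{Ka}, with Ramar\'e's identity as in \cite{MR}. Bilinear forms in the coefficients $c_g(n)$ were studied by Duke and Iwaniec \cite{DI}. Here we need only that $c_g(pn)$ and $c_g(qn)$ belong to forms with different characters. This method stops at about $x/\log x$, which is just too weak for convergence on $\sigma=1$. The extra factor $(\log x)^{-1/8}$ comes from a sieved version of the fractional moment bound of Radziwi{\l}{\l} and Soundararajan \cite{RS}, whose truncated exponentials we use. For Theorem \ref{main} we make this estimate uniform in $k$, and then use Soundararajan's resonance method \cite{So} to find an eigenform whose coefficients at squares dominate all the others. Gun, Kohnen and Soundararajan \cite{GKS} used resonance in a related way, to make one coefficient dominate as the discriminant varies.

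Section \ref{lemmata} contains the auxiliary results. Theorem \ref{orth} is proved in Section \ref{sec3}, and Theorems \ref{main} and \ref{poin} in Section \ref{sec4}.

\section{Lemmata}\label{lemmata}

Implied constants are absolute unless a dependence is indicated. Write $z=u+iv$ and $d\mu=v^{-2}\,du\,dv$. For cusp forms $g_1,g_2$ of weight $\kappa$ on a congruence subgroup $\Gamma$, put
\[
\Phi_{g_1,g_2}=\frac{(4\pi)^\kappa}{\Gamma(\kappa)}v^\kappa g_1\overline{g_2},\qquad
\langle g_1,g_2\rangle=\frac1{\mu(\Gamma\backslash\HH)}\int_{\Gamma\backslash\HH}\Phi_{g_1,g_2}\,d\mu,\qquad \|g\|^2=\langle g,g\rangle.
\]
This inner product is independent of $\Gamma$, and Shimura's slash operators are unitary for it. Forms in $S_\kappa(N,\chi_1)$ and $S_\kappa(N,\chi_2)$ are orthogonal if $\chi_1\ne\chi_2$.

If $g\in S_\kappa(N,\chi)$ and $\gamma\in\SL_2(\Z)$, then $g|\gamma$ is defined up to a constant of modulus one. It has period $N$, because $g/\theta^{2\kappa}$ is $\Gamma(N)$-invariant and every such transform of the theta function $\theta$ has period $4$. We write
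\[
(g|\gamma)(z)=\sum_{\nu\in N^{-1}\Z,\ \nu>0}c_{g,\gamma}(\nu)\nu^{(\kappa-1)/2}e(\nu z).
\]
The first two lemmas are standard. We include proofs because we need their dependence on $k$ and $N$.

\begin{lemma}\label{hecke}
For $g\in S_\kappa(N,\chi)$, $\gamma\in\SL_2(\Z)$ and $x>0$, we have
\[
\sum_{\nu\le x}|c_{g,\gamma}(\nu)|^2\ll N^2(x+k)\|g\|^2.
\]
\end{lemma}

\begin{proof}
Let $\Phi^*$ be the sum of $\Phi_{g,g}\circ\gamma'$ over $\gamma'\in\Gamma_0(N)\backslash\SL_2(\Z)$. It is $\SL_2(\Z)$-invariant, and its integral over $\SL_2(\Z)\backslash\HH$ is $O(N^2\|g\|^2)$. Every $\SL_2(\Z)$-orbit has $O(1+1/Y)$ points in the region $0\le u<1$, $v>Y$ \cite[Lemma 2.10]{Iw}. Since $\Phi_{g,g}\circ\gamma\le\Phi^*$, Parseval's identity gives
\[
\frac{4\pi}{\Gamma(\kappa)}\sum_\nu|c_{g,\gamma}(\nu)|^2\int_{4\pi\nu Y}^\infty y^{\kappa-2}e^{-y}\,dy
\le\int_Y^\infty\!\!\int_0^1\Phi^*\,d\mu\ll\Big(1+\frac1Y\Big)N^2\|g\|^2.
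\]
Take $Y=(\kappa-1)/(8\pi x)$. For $\nu\le x$ the integral on the left is then $\gg\Gamma(\kappa-1)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{rs}
There is an absolute constant $A\ge1$ such that, for $g_j\in S_\kappa(N,\chi_j)$ and $x\ge1$,
\[
\sum_{n\le x}c_{g_1}(n)\overline{c_{g_2}(n)}=\langle g_1,g_2\rangle x+O\big((kN)^A\|g_1\|\|g_2\|x^{31/32}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\|g_1\|=\|g_2\|=1$. Put $\Phi=\Phi_{g_1,g_2}$, $\psi=\chi_1\overline{\chi_2}$ and
\[
D(s)=\sum_n\frac{c_{g_1}(n)\overline{c_{g_2}(n)}}{n^s},\qquad \mathcal G(s)=\frac{(4\pi)^{1-s}\Gamma(s+\kappa-1)}{\Gamma(\kappa)}.
\]
For $\mathbf r\in(\Z/N\Z)^2$ let
\[
I_{\mathbf r}(s)=\int_{\Gamma(N)\backslash\HH}\Phi(z)\sum_{\substack{(m,n)\equiv\mathbf r\ (N)\\(m,n)\ne(0,0)}}\frac{v^s}{|mz+n|^{2s}}\,d\mu.
\]
With $J=[\Gamma_0(N):\pm\Gamma(N)]$, unfolding gives
\begin{equation}\label{unfold}
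\mathcal G(s)L(2s,\psi)D(s)=\frac1{2J}\sum_{n\bmod N}\psi(n)I_{(0,n)}(s).
\end{equation}
By Poisson summation in the inner Epstein zeta function, $\pi^{-s}\Gamma(s)I_{\mathbf r}(s)$ is meromorphic and is bounded in vertical strips away from its poles. For $\mathbf r\ne0$ its only possible pole is a simple one at $s=1$. Moreover,
\begin{equation}\label{epstein}
\pi^{-s}\Gamma(s)I_{\mathbf r}(s)=N^{-2s}\pi^{s-1}\Gamma(1-s)\sum_{\mathbf r'}e\big(\det(\mathbf r,\mathbf r')/N\big)I_{\mathbf r'}(1-s).
\end{equation}
The Eisenstein series of $\Gamma_0(N)$ with character $\psi$ has residue $1/\mu(\Gamma_0(N)\backslash\HH)$ at $s=1$ if $\psi$ is principal, and is regular there otherwise. So the residue of $D(s)$ at $s=1$ is $\langle g_1,g_2\rangle$ in both cases.

Now let $\sigma=2$, and write each $(m,n)$ in $I_{\mathbf r}(s)$ as $l$ times a primitive vector. The primitive vectors in a given class modulo $N$ form one $\Gamma(N)$-orbit. Each pair consisting of $l$ and a class therefore contributes
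\[
l^{-2s}N\mathcal G(s)\sum_\nu c_{g_1,\gamma}(\nu)\overline{c_{g_2,\gamma}(\nu)}\nu^{-s}
\]
for a suitable $\gamma\in\SL_2(\Z)$. By Lemma \ref{hecke}, $I_{\mathbf r}(s)\ll kN^{O(1)}|\mathcal G(s)|$ on $\sigma=2$. From \eqref{unfold} and \eqref{epstein} we deduce that on $\sigma=-1$
\[
L(2s,\psi)D(s)\ll kN^{O(1)}\left|\frac{\Gamma(1-s)\Gamma(\kappa-s)}{\Gamma(s)\Gamma(s+\kappa-1)}\right|\ll kN^{O(1)}(k+|t|)^6.
\]
The Phragm\'en--Lindel\"of principle, together with $|L(2s,\psi)|\gg1$ for $\sigma\ge\frac34$, now gives
\[
(s-1)D(s)\ll(kN)^A(1+|t|)^7\qquad(\tfrac34\le\sigma\le2).
\]

Let $\eta=x^{-1/32}$. Choose a smooth non-increasing function $W$, equal to $1$ on $[0,1]$ and to $0$ on $[1+\eta,\infty)$, with $W^{(j)}\ll_j\eta^{-j}$. Its Mellin transform is $O(\eta^{-7}|s|^{-8})$ in the strip above. Moving the line of integration to $\sigma=\frac34$, we find for $y\asymp x$ that
\[
\sum_nc_{g_1}(n)\overline{c_{g_2}(n)}W(n/y)=\langle g_1,g_2\rangle y+O\big(\eta x+(kN)^A\eta^{-7}x^{3/4}\big).
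\]
The error term is $O((kN)^Ax^{31/32})$. Applying this formula to the pair $(g_j,g_j)$ with $y=(1+\eta)^{\pm1}x$ and subtracting, we get
\[
\sum_{x<n\le(1+\eta)x}|c_{g_j}(n)|^2\ll(kN)^Ax^{31/32}.
\]
The smoothing can therefore be removed by the Cauchy--Schwarz inequality.
\end{proof}

In particular, $\langle g_1,g_2\rangle$ is the mean value of $c_{g_1}(n)\overline{c_{g_2}(n)}$. We use this repeatedly.

\begin{lemma}\label{dilate}
Let $g\in S_\kappa(N,\chi)$ with $\|g\|=1$, and let $p\ne q$ be primes not dividing $N$. For $x\ge1$,
\[
\sum_{n\le x}c_g(pn)\overline{c_g(qn)}\ll(kNpq)^{A+1}x^{31/32}.
\]
\end{lemma}

\begin{proof}
By \cite[Proposition 1.5]{Sh}, the numbers $c_g(pn)$ are the normalized coefficients of a form $g^{(p)}\in S_\kappa\big(Np,\chi(\frac{4p}{\cdot})\big)$. Comparing mean squares gives $\|g^{(p)}\|^2\le p$. The forms $g^{(p)}$ and $g^{(q)}$ have different characters modulo $Npq$, so they are orthogonal. Now apply Lemma \ref{rs}.
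\end{proof}

We call $g\in S_\kappa(N,\chi)$ an \emph{eigenform} if it is non-zero and
\[
g|T(p^2)=\chi(p)\lambda(p)p^{k-1/2}g\qquad(p\nmid N).
\]
The space has a basis of eigenforms, and the numbers $\lambda(p)$ are real. Put $\xi_p(n)=\big(\frac{(-1)^kn}p\big)$. By \cite[Theorem 1.7]{Sh}, the eigenvalue equation reads
\begin{equation}\label{Tp}
c_g(p^2n)+\frac{\chi(p)\xi_p(n)}{\sqrt p}c_g(n)+\chi(p)^2c_g(n/p^2)=\chi(p)\lambda(p)c_g(n).
\end{equation}
Since $k\ge2$, the Shimura correspondence (see \cite[Chapter 3]{On}) identifies the $\chi(p)\lambda(p)$ with the normalized Hecke eigenvalues of a cuspidal newform of weight $2k$. Deligne's bound and the Rankin--Selberg method then give
\begin{equation}\label{mertens}
|\lambda(p)|\le2,\qquad\sum_{p\le x,\ p\nmid N}\frac{\lambda(p)^2}p=\log\log x+O_g(1).
\end{equation}

The next lemma gives the joint distribution of the symbols $\xi_p(n)$ when $n$ is weighted by $|c_g(n)|^2$. For $p\nmid N$, let $X_p$ be independent random variables with
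\[
\mathbb P(X_p=0)=\frac1p,\qquad\mathbb P(X_p=\pm1)=\frac{p-1}{2p}\Big(1\pm\frac{\lambda(p)\sqrt p}{p+1}\Big).
\]

\begin{lemma}\label{model}
Let $g\in S_\kappa(N,\chi)$ be an eigenform with $\|g\|=1$, and let $M$ be squarefree and coprime to $N$. For each $p\mid M$, let $F_p:\{0,\pm1\}\to[-1,1]$. Then, for $x\ge1$,
\[
\sum_{n\le x}|c_g(n)|^2\prod_{p\mid M}F_p(\xi_p(n))=x\prod_{p\mid M}\E F_p(X_p)+O\big((kNM^4)^Ax^{31/32}\big).
\]
\end{lemma}

\begin{proof}
Let $F(n)$ denote the product on the left, and let $g_F$ be the function with normalized coefficients $c_g(n)F(n)$. Each $F_p$ is a polynomial of degree at most two, so $g_F$ is a linear combination of repeated twists of $g$ by Legendre symbols. Hence $g_F\in S_\kappa(NM^4,\chi)$ by \cite[Lemma 3.6]{Sh}, and $\|g_F\|\le1$. In view of Lemma \ref{rs}, it remains to show that $\langle g_F,g\rangle=\prod\E F_p(X_p)$.

Fix $p\mid M$, and write $F(n)=F_p(\xi_p(n))F'(n)$ and $N'=N(M/p)^4$. Put $g'=g_{F'}\in S_\kappa(N',\chi)$. By the mean value interpretation, $\langle g_F,g\rangle=\langle g_{F_p\circ\xi_p},g'\rangle$ and $\langle g,g'\rangle=\langle g_{F'},g\rangle$. By induction on the number of prime factors of $M$, it is enough to prove
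\begin{equation}\label{local}
\langle g_{F_p\circ\xi_p},g'\rangle=\E F_p(X_p)\,\langle g,g'\rangle.
\end{equation}

Regard $g$ as a form of level $N'$, which is coprime to $p$. The proof of \cite[Theorem 1.7]{Sh} writes $g|T(p^2)$ as the sum of $p^2+p$ terms $p^{\kappa-2}\chi(a_j)\,g|\alpha_j$. Here $\alpha_j=\gamma_j\alpha\gamma_j'$, where $\alpha$ is a fixed lift of $\operatorname{diag}(1,p^2)$, the elements $\gamma_j,\gamma_j'$ are canonical lifts of matrices in $\Gamma_0(N')$, and $a_j$ is the upper left entry of $\alpha_j$. Modulo $N'$, the entry $a_j$ is the product of the upper left entries of $\gamma_j$ and $\gamma_j'$. By unitarity,
\[
\chi(a_j)\langle g|\alpha_j,g'\rangle=\langle g|\alpha,g'\rangle.
\]
So all $p^2+p$ terms have the same inner product with $g'$.

Among these terms are the $p-1$ functions $C_p\big(\frac bp\big)g(z+b/p)$, $1\le b<p$, where $C_p\ne0$ is independent of $b$. Their sum is $\chi(p)p^{k-1}g_{\xi_p}$, which accounts for the middle term on the left of \eqref{Tp}. It follows that
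\[
\langle g_{\xi_p},g'\rangle=\frac{p-1}{p^2+p}\lambda(p)\sqrt p\,\langle g,g'\rangle=\E X_p\,\langle g,g'\rangle.
\]
It also follows that $\langle g(\cdot+b/p),g'\rangle$ is a constant multiple of $\big(\frac bp\big)$ for $1\le b<p$. Therefore
\[
\langle g_{\one_{p\mid n}},g'\rangle=\frac1p\sum_{b=0}^{p-1}\langle g(\cdot+b/p),g'\rangle=\frac1p\langle g,g'\rangle.
\]
This proves \eqref{local} for the functions $1$, $\xi$ and $\one_{\xi=0}$, which span all functions of $\xi\in\{0,\pm1\}$.
\end{proof}

We can now confirm that eigenforms have no Euler product.

\begin{lemma}\label{noeuler}
Let $g\in S_\kappa(4)$ be an eigenform and let $p\ge7$ be prime. There is no constant $a$ such that $c_g(pn)=a\,c_g(n)$ for all $n$ coprime to $p$.
\end{lemma}

\begin{proof}
Suppose that there is one, and normalize $\|g\|=1$. The forms $g^{(p)}$ and $g_{\one_{p\nmid n}}$ have different characters. By Lemma \ref{model} their inner product is $a(1-1/p)$, so $a=0$. Thus $c_g(n)=0$ whenever $p\,\|\,n$. By Lemma \ref{model}, \eqref{Tp} and Minkowski's inequality,
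\[
\frac1p=\lim_{x\to\infty}\frac1x\sum_{p^2n\le x}|c_g(p^2n)|^2\le\frac1{p^2}\Big(2+\frac1{\sqrt p}+\frac1p\Big)^2.
\]
This is false for $p\ge7$.
\end{proof}

We turn to Kohnen's plus space $S_\kappa^+\subset S_\kappa(4)$. It consists of the forms whose coefficients vanish unless $(-1)^kn\equiv0,1\pmod4$, and we call such $n$ \emph{admissible}. The letter $d$ denotes a fundamental discriminant with $(-1)^kd>0$, including $d=1$ when $k$ is even. Every admissible $n$ is uniquely of the form $|d|m^2$.

We need the following facts from \cite{Ko1,KZ}. The plus space has an orthonormal basis $\BB_k$ of eigenforms, in bijection with the normalized Hecke eigenforms $f$ of weight $2k$ on $\SL_2(\Z)$. In particular $|\BB_k|\ll k$. If $g\in\BB_k$ corresponds to $f$, and $L(s,f)=\sum\lambda(n)n^{-s}$ is analytically normalized, then
\begin{equation}\label{lift}
\sum_{m=1}^\infty\frac{c_g(|d|m^2)}{m^s}=c_g(|d|)\frac{L(s,f)}{L(s+\frac12,\chi_d)}.
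\end{equation}
Finally, if $U_4$ is the operator $\sum a(n)e(nz)\mapsto\sum a(4n)e(nz)$, then
\begin{equation}\label{U4}
g|W_4=\Big(\frac2{2k+1}\Big)2^{-k}\,g|U_4\qquad(g\in S_\kappa^+).
\end{equation}

\begin{lemma}\label{symm}
For $f$ as above and $x\ge3$,
\[
\sum_{p\le x}\frac{\lambda(p)^2}p\ge\log\log x-\log\log k-O(1).
\]
\end{lemma}

\begin{proof}
Since $\lambda(p)^2=1+\lambda(p^2)$, Deligne's bound shows that the sum equals
\[
\log\log x+\log L(1+1/\log x,\sym^2f)+O(1).
\]
So it suffices to prove that $L(\sigma,\sym^2f)\gg1/\log k$ for $1\le\sigma\le2$. For $\sigma\ge1+1/\log k$ this follows from the Euler product and $\lambda(p^2)\ge-1$. For the remaining $\sigma$ we use the known bounds
\begin{equation}\label{L1}
\frac1{\log k}\ll L(1,\sym^2f)\ll(\log k)^3;
\end{equation}
see the appendix to \cite{HL}, and \cite{HS}. All zeros of the completed symmetric square $L$-function have real part at most $1$. Its Hadamard product therefore gives $(L'/L)(\sigma,\sym^2f)\ge-O(\log k)$ for $1\le\sigma\le2$. Hence $L(\sigma,\sym^2f)\gg L(1,\sym^2f)$ for $1\le\sigma\le1+1/\log k$.
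\end{proof}

\begin{lemma}\label{pet}
For admissible $m,n$ we have
\begin{equation}\label{pethalf}
\frac6{2k-1}\sum_{g\in\BB_k}\overline{c_g(m)}c_g(n)=\one_{m=n}+O\Big(k^{-1/3}\Big(1+\frac{\sqrt{mn}}k\Big)\Big).
\end{equation}
For all $m,n\ge1$ we have
\begin{equation}\label{petint}
\frac{2\pi^2}{2k-1}\sum_f\frac{\lambda(m)\lambda(n)}{L(1,\sym^2f)}=\one_{m=n}+O\Big(k^{-1/3}\Big(1+\frac{\sqrt{mn}}k\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Apply the Petersson formula for the plus space \cite[Proposition 4]{Ko2} and for $\SL_2(\Z)$ \cite[Chapter 14]{IK}, and estimate the Kloosterman sums trivially. In each case the error is $O(\sum_{j\ge1}|J_\nu(y/j)|)$, with $\nu\asymp k$, $\nu\ge\frac32$ and $y\asymp\sqrt{mn}$. For $j\le j_0=\lceil ey/\nu\rceil$ we use the uniform bound $J_\nu\ll\nu^{-1/3}$ \cite{La}. For $j>j_0$ we use
\[
|J_\nu(y/j)|\le\frac{(y/2j)^\nu}{\Gamma(\nu+1)}\le\Big(\frac{j_0}{2j}\Big)^\nu.
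\]
The total is $O(j_0\nu^{-1/3})$.
\end{proof}

Our last lemma concerns the truncated exponential $E_\ell(y)=\sum_{j=0}^\ell y^j/j!$, as in \cite{RS}.

\begin{lemma}\label{trunc}
Let $\ell\ge2$ be even and let $y$ be real. Then
\[
E_\ell(y)>0,\qquad E_\ell(y)E_\ell(-y)\ge1,\qquad|E_\ell(y)-e^y|\le2^{-\ell}(e^{2y}+e^{-2y}).
\]
\end{lemma}

\begin{proof}
The product $E_\ell(y)E_\ell(-y)$ is even and equals $1$ at $y=0$. Its derivative is $(E_\ell(y)-E_\ell(-y))y^\ell/\ell!$, which is non-negative for $y\ge0$. This gives the second assertion, and the first follows because $E_\ell(|y|)>0$. For the third, $\sum_{j>\ell}|y|^j/j!\le2^{-\ell}e^{2|y|}$.
\end{proof}

\section{Proof of Theorem \ref{orth}}\label{sec3}

We prove a version that is uniform in the form. Put $B=100A$.

\begin{proposition}\label{uniform}
Let $g\in S_\kappa(N,\chi)$ be an eigenform with $\|g\|=1$, let $h$ be multiplicative with $|h|\le1$, and let $0<\eps<\frac18$. For $x\ge(kN)^B$,
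\[
\sum_{n\le x}c_g(n)h(n)\ll_\eps\frac x{(\log x)^{1-\eps}}\exp\Big(-\frac18\sum_{p\le x,\ p\nmid N}\frac{\lambda(p)^2}p\Big).
\]
\end{proposition}

\begin{proof}
Write $c(n)=c_g(n)$ and $\LL=\log x$. By Lemma \ref{rs},
\begin{equation}\label{l2}
\sum_{n\le x}|c(n)|^2\ll x,
\end{equation}
so we may assume that $x$ is large in terms of $\eps$. Since $|\lambda(p)|\le2$, the asserted upper bound is $\gg x\LL^{-3/2}$. Put
\[
y_1=\LL^5,\qquad y_2=\exp\big(\LL/(\log\LL)^3\big),\qquad\PP=\{p:\ y_1<p\le y_2,\ p\nmid N\}.
\]
Let $\omega(n)$ be the number of primes of $\PP$ dividing $n$. By Mertens' theorem,
\begin{equation}\label{UV}
\begin{aligned}
U&:=\sum_{p\in\PP}\frac1p=\log\LL+O(\log\log\LL),\\
V&:=\sum_{p\in\PP}\frac{\lambda(p)^2}p=\sum_{p\le x,\ p\nmid N}\frac{\lambda(p)^2}p+O(\log\log\LL).
\end{aligned}
\end{equation}

We first treat the integers with $\omega(n)\ge1$. If $n$ is not divisible by the square of a prime in $\PP$, then
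\[
h(n)\one_{\omega(n)\ge1}=\sum_{\substack{pm=n\\p\in\PP}}\frac{h(p)h(m)}{\omega(m)+1}.
\]
There are $O(x/y_1)$ other integers $n\le x$, and for these both sides have modulus at most $1$. By \eqref{l2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ramare}
\sum_{\substack{n\le x\\\omega(n)\ge1}}c(n)h(n)=\sum_m\frac{h(m)}{\omega(m)+1}\sum_{\substack{p\in\PP\\p\le x/m}}h(p)c(pm)+O(x\LL^{-5/2}).
\end{equation}
Let $S_Y$ be the part of the double sum with $Y<p\le2Y$. Another application of Cauchy--Schwarz gives
\[
|S_Y|^2\le\frac xY\sum_{p,q\in\PP\cap(Y,2Y]}\bigg|\sum_{m\le x/\max(p,q)}c(pm)\overline{c(qm)}\bigg|.
\]
The terms with $p=q$ contribute at most $\sum_{n\le x}|c(n)|^2\omega(n)\ll x\LL$ to the sum over $p,q$. By Lemma \ref{dilate}, the other terms contribute
\[
\ll y_2^2(kNy_2^2)^{A+1}x^{31/32}\ll x,
\]
because $(kN)^{A+1}\le x^{1/50}$ and $y_2=x^{o(1)}$. Thus $S_Y\ll x(\LL/Y)^{1/2}$. Summing over $Y=2^jy_1$, we find that \eqref{ramare} is $O(x\LL^{-2})$, which is acceptable.

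For the integers with $\omega(n)=0$ we use absolute values. Define $K>0$ by $e^{-K}=\eps/2$, let $\ell=2\lceil(\log\LL)^2\rceil$, and put
\[
\phi_p^\pm(\xi)=\pm\frac{\lambda(p)\xi}{2\sqrt p}-K\one_{\xi=0},\qquad\phi^\pm(n)=\sum_{p\in\PP}\phi_p^\pm(\xi_p(n)).
\]
If $\omega(n)=0$, then $\phi^+(n)=-\phi^-(n)$. By Lemma \ref{trunc} and Cauchy--Schwarz,
\begin{equation}\label{cs}
\bigg(\sum_{\substack{n\le x\\\omega(n)=0}}|c(n)|\bigg)^2\le\sum_{n\le x}|c(n)|^2E_\ell(\phi^-(n))\cdot\sum_{n\le x}E_\ell(\phi^+(n)).
\end{equation}

Expanding the powers expresses $E_\ell(\phi^\pm(n))$ as a sum of $O(y_2^\ell)$ products of the kind treated in Lemma \ref{model}. Each has $M\le y_2^\ell$ and a coefficient of size at most $(K+1)^\ell$. Both $y_2^\ell$ and $(K+1)^\ell$ are $x^{o(1)}$, and $(kN)^A\le x^{1/100}$. Hence
\[
\sum_{n\le x}|c(n)|^2E_\ell(\phi^-(n))=x\,\E E_\ell(Z^-)+O_\eps(x^{0.99}),\qquad Z^-=\sum_{p\in\PP}\phi_p^-(X_p).
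\]
Let $X_p'$ be independent random variables taking the value $0$ with probability $1/p$, and each of $\pm1$ with probability $(p-1)/2p$. Counting in residue classes gives in the same way
\[
\sum_{n\le x}E_\ell(\phi^+(n))=x\,\E E_\ell(Z^+)+O_\eps(x^{0.99}),\qquad Z^+=\sum_{p\in\PP}\phi_p^+(X_p').
\]

We have $\E X_p=\lambda(p)p^{-1/2}+O(p^{-3/2})$ and $\E X_p'=0$. Therefore, for $Z=Z^+$ or $Z^-$,
\[
\E e^{\pm2Z}=\prod_{p\in\PP}\big(1+O_\eps(1/p)\big)\le\LL^{O_\eps(1)}.
\]
By Lemma \ref{trunc} and the choice of $\ell$, it follows that $\E E_\ell(Z)=\E e^Z+O_\eps(\LL^{-10})$. With $a_p=\lambda(p)/(2\sqrt p)$, we compute
\begin{align*}
\E e^{\phi_p^-(X_p)}&=\frac{e^{-K}}p+\Big(1-\frac1p\Big)\cosh a_p-\E X_p\,\sinh a_p
=1-\frac{1-\eps/2}p-\frac{3\lambda(p)^2}{8p}+O(p^{-2}),\\
\E e^{\phi_p^+(X_p')}&=\frac{e^{-K}}p+\Big(1-\frac1p\Big)\cosh a_p
=1-\frac{1-\eps/2}p+\frac{\lambda(p)^2}{8p}+O(p^{-2}).
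\end{align*}
Consequently
\[
\E e^{Z^-}\asymp e^{-(1-\eps/2)U-3V/8},\qquad\E e^{Z^+}\asymp e^{-(1-\eps/2)U+V/8}.
\]
Both quantities are $\gg\LL^{-5/2}$, so they absorb the error terms. Inserting them in \eqref{cs}, we obtain
\[
\sum_{\substack{n\le x\\\omega(n)=0}}|c(n)|\ll_\eps x\,e^{-(1-\eps/2)U-V/8}.
\]
The proposition now follows from \eqref{UV}.
\end{proof}

To deduce Theorem \ref{orth}, write $g$ as a linear combination of eigenforms and apply Proposition \ref{uniform} with \eqref{mertens}. This gives the stated bound, which is trivial for $x<(kN)^B$. Taking $h(n)=n^{-it}$ and summing by parts, we get
\[
\sum_{X<n\le X'}\frac{c_g(n)}{n^s}\ll_{g,\eps}(\log X)^{-1/8+\eps}
\]
uniformly for $\sigma\ge1$ and $X'>X\ge2$. So the series converges uniformly in $\sigma\ge1$ and is bounded there. By continuity, its sum on $\sigma=1$ agrees with the analytic continuation. \qed

\section{Proofs of Theorems \ref{main} and \ref{poin}}\label{sec4}

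Throughout this section $k$ is large. For $g\in\BB_k$, Proposition \ref{uniform} and Lemma \ref{symm} give, by the same partial summation,
\begin{equation}\label{tail}
\bigg|\sum_{n>X}\frac{c_g(n)}{n^s}\bigg|+\bigg|\sum_{n>X}\frac{c_g(4n)}{n^s}\bigg|\ll_\eps\frac{(\log k)^{1/8}}{(\log X)^{1/8-\eps}}\qquad\big(\sigma\ge1,\ X\ge(4k)^B\big).
\end{equation}
For the second sum we used the identity
\[
\sum_{n\le x}c_g(4n)n^{-it}=4^{it}\sum_{m\le4x}c_g(m)m^{-it}(1-\one_{4\nmid m})
\]
and the fact that $\one_{4\nmid m}$ is multiplicative. Also, Lemma \ref{hecke} and Cauchy--Schwarz on dyadic intervals give, for every $g\in S_\kappa(4)$,
\begin{equation}\label{middle}
\sum_{k<n\le X}\frac{|c_g(n)|}n\ll\|g\|\log X.
\end{equation}

It remains to control the coefficients with $n\le k$. Let $d_0=1$ if $k$ is even and $d_0=-4$ if $k$ is odd. An admissible integer $|d|m^2$ is a square exactly when $d=d_0$. For $g\in\BB_k$, put
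\[
\Sigma(g)=\sum_{|d|\le k,\ d\ne d_0}\frac{|c_g(|d|)|}{|d|}.
\]

\begin{proposition}\label{reson}
As $k\to\infty$, one can choose $g\in\BB_k$ such that
\[
\Sigma(g)+\log k=o\big(|c_g(|d_0|)|\big).
\]
\end{proposition}

\begin{proof}
Let $w(y)=\frac1{30}\log y$, and let $Q$ be the product of the odd primes up to $w(k)$. Then $Q\le4^{w(k)}\le k^{1/20}$. Let $r$ be the number of prime factors of $Q$, so that $3^r\le Q$. Define a resonator and the associated average by
\[
R(g)=\prod_{p\mid Q}\big(1+\chi_{d_0}(p)\lambda(p)\big),\qquad
\av[F]=\frac6{(2k-1)2^r}\sum_{g\in\BB_k}R(g)^2F(g).
\]
Since $R(g)=\sum_{m\mid Q}\chi_{d_0}(m)\lambda(m)$, it follows from \eqref{petint} and \eqref{L1} that
\begin{equation}\label{mass}
\av[1]\ll(\log k)^3.
\end{equation}

For $m\mid Q$, equation \eqref{lift} gives $c_g(|d|m^2)=c_g(|d|)\prod_{p\mid m}(\lambda(p)-\chi_d(p)p^{-1/2})$. Hence
\[
R(g)c_g(|d|)=\sum_{m\mid Q}\beta_d(m)c_g(|d|m^2),\qquad
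\beta_d(m)=\chi_{d_0}(m)\prod_{p\mid Q/m}\Big(1+\frac{\chi_{d_0}(p)\chi_d(p)}{\sqrt p}\Big).
\]
Here $\sum_m|\beta_d(m)|\le3^r\le Q$. For $|d|\le k$ we square and apply \eqref{pethalf}. The total error is $O(Q^4k^{-1/3})$, and so
\begin{equation}\label{second}
\av\big[|c_g(|d|)|^2\big]=\Pi(d)+O(k^{-2/15}),\qquad
\Pi(d)=\prod_{p\mid Q}\Big(1+\frac{\chi_{d_0}(p)\chi_d(p)}{\sqrt p}+\frac{\chi_d(p)^2}{2p}\Big).
\end{equation}
In particular $\Pi(d_0)\ge\prod_{p\mid Q}(1+p^{-1/2})$, which grows faster than any power of $\log k$.

For any integer $n$, put
\[
\vartheta_y(n)=\prod_{\substack{2<p\le w(y)\\(\frac np)\ne(\frac{d_0}p)}}\big(1+p^{-1/2}\big)^{-1/2}.
\]
Comparing the factors at each prime shows that $\Pi(d)\le\vartheta_k(d)^2\,\Pi(d_0)$. We claim that
\begin{equation}\label{dom}
\sum_{|d|\le k,\ d\ne d_0}\frac{\vartheta_k(d)}{|d|}\to0\qquad(k\to\infty).
\end{equation}
For each fixed $d\ne d_0$, a positive proportion of the primes have $\chi_d(p)\ne\chi_{d_0}(p)$, so $\vartheta_k(d)\to0$. For $|d|\le k$ we have $\vartheta_k(d)\le\vartheta_{|d|}(d)$. By dominated convergence, it suffices to show that $\sum_{n\ne0}\vartheta_{|n|}(n)/|n|$ converges.

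If $D<|n|\le2D$, then $\vartheta_{|n|}(n)\le\vartheta_D(n)$, and $\vartheta_D$ is periodic with period at most $D$. At least half of the classes modulo $p$ satisfy $(\frac np)\ne(\frac{d_0}p)$. By the Chinese remainder theorem, the mean of $\vartheta_D$ is at most
\[
\prod_{2<p\le w(D)}\Big(1-\frac1{8\sqrt p}\Big)\ll\frac1{(\log D)^2}.
\]
This is summable over $D=2^j$, which proves \eqref{dom}.

By Minkowski's inequality, \eqref{mass}, \eqref{second} and \eqref{dom},
\[
\av\big[(\Sigma(g)+\log k)^2\big]^{1/2}\le o\big(\Pi(d_0)^{1/2}\big)+O\big((\log k)^{5/2}\big)=o\Big(\av\big[|c_g(|d_0|)|^2\big]^{1/2}\Big).
\]
Since the weights in $\av$ are non-negative, some $g\in\BB_k$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be the form given by Proposition \ref{reson}, and let $f$ correspond to it. Write $c(n)=c_g(n)$ and $c_0=c(|d_0|)$. Note that $c_0\ne0$.

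By \eqref{lift} and Deligne's bound, $|c(|d|m^2)|\le\tau_3(m)|c(|d|)|$, where $\tau_3$ is the ternary divisor function. Therefore
\[
\sum_{\substack{n\le k\\n\ne\square}}\frac{|c(n)|}n\ll\Sigma(g),\qquad\sum_{\substack{n>k\\n=\square}}\frac{|c(n)|}n\ll\frac{|c_0|}{k^{1/3}}.
\]
By \eqref{tail} with $X=(4k)^B$ and by \eqref{middle}, the sums $\sum_{n>k}c(n)n^{-s}$ and $\sum_{4n>k}c(4n)n^{-s}$ are $O(\log k)$ for $\sigma\ge1$. It follows that, uniformly for $\sigma\ge1$,
\begin{equation}\label{squares}
\sum_{n=1}^\infty\frac{c(n)}{n^s}=\sum_{m=1}^\infty\frac{c(m^2)}{m^{2s}}+o(|c_0|),\qquad
\sum_{n=1}^\infty\frac{c(4n)}{n^s}=\sum_{m=1}^\infty\frac{c(4m^2)}{m^{2s}}+o(|c_0|).
\end{equation}

Put
\[
H(s)=L(2s,f)\prod_{p>2}\big(1-\chi_{d_0}(p)p^{-2s-1/2}\big).
\]
By Deligne's bound, $|H(s)|\asymp1$ for $\sigma\ge1$. The two sums over $m$ in \eqref{squares} are evaluated by \eqref{lift}. For even $k$ they are, respectively,
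\[
c_0\big(1-2^{-1/2}4^{-s}\big)H(s)\quad\text{and}\quad c_0\big(\lambda(2)-2^{-1/2}-4^{-s}\big)H(s).
\]
For odd $k$ they are $c_04^{-s}H(s)$ and $c_0H(s)$. In particular, for even $k$ the plus space eigenform $g/c_0$ satisfies $|L(s,g/c_0)|\asymp1$ in $\sigma\ge1$. This is the last assertion of the theorem.

For either parity of $k$, define
\[
G=\frac1{c_0}\big(g-2^{-k}g|U_4\big),\qquad\text{so that}\qquad c_G(n)=\frac{c(n)-2^{-1/2}c(4n)}{c_0}.
\]
By \eqref{U4}, $c_0G=g\mp g|W_4$. As $W_4$ is an involution commuting with $T(p^2)$ for odd $p$, we obtain (i). From \eqref{squares} we get, uniformly for $\sigma\ge1$,
\[
L(s,G)=o(1)+H(s)\times
\begin{cases}
\frac32-2^{-1/2}\lambda(2)&\text{if $k$ is even},\\[2pt]
4^{-s}-2^{-1/2}&\text{if $k$ is odd}.
\end{cases}
\]
The last factor has modulus at least $\frac32-\sqrt2>0$ in both cases. Hence
\begin{equation}\label{size}
|L(s,G)|\asymp1\qquad(\sigma\ge1).
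\end{equation}

By \eqref{fe} and \eqref{size}, $L(it,G)\ll k+|t|$. For real $t_0$, apply the three lines theorem to $L(s,G)e^{(s-it_0)^2}$. This gives
\[
L(\sigma+it_0,G)\ll(k+|t_0|)^{1-\sigma}\qquad(0\le\sigma\le1).
\]
Thus $L(s,G)\ll1$ for $\sigma\ge1-2/\log(k+|t|)$. By Cauchy's estimate, $L'(s,G)\ll\log(k+|t|)$ for $\sigma\ge1-1/(2\log(k+|t|))$. Since $|L(1+it,G)|\gg1$, we obtain (iii) with a sufficiently small absolute $\delta$. The assertion about the zeros of $\Lambda(s,G)$ then follows from \eqref{fe}.

Finally, $L(s,G)$ has no Euler product by Lemma \ref{noeuler}. For odd $n$ we have $c(2n)=0$, so $c_G(2n)=-2^{-1/2}c(8n)/c_0$. Lester and Radziwi{\l}{\l} \cite[Section 3.1]{LR} show that every Hecke eigenform in the plus space satisfies
\[
\sum_{\substack{n\le x\\2n\ \text{squarefree}}}|c(8n)|\gg_{g,\eps}x^{1-\eps}
\]
for large $x$. So $L(s,G)$ does not converge absolutely for any $\sigma<1$, and (ii) follows.
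\end{proof}

\begin{proof}[Proof of Theorem \ref{poin}]
Let $k$ be even. The first Poincar\'e series of the plus space represents the functional $g\mapsto c_g(1)$ up to a scalar, and we normalize it as
\begin{equation}\label{poincare}
P_k=\frac6{2k-1}\sum_{g\in\BB_k}\overline{c_g(1)}\,g.
\end{equation}
By \eqref{pethalf}, we have $c_{P_k}(n)=\one_{n=1}+O(k^{-1/3})$ for $n\le k$, and $\sum_g|c_g(1)|^2\ll k$. The latter bound gives
\[
\|P_k\|\ll k^{-1/2},\qquad\frac1k\sum_{g\in\BB_k}|c_g(1)|\ll1.
\]
Take $X=\exp(k^{4/9})$ and split the Dirichlet series at $k$ and at $X$. Apply \eqref{middle} to $P_k$ in the middle range, and \eqref{tail} to each $g\in\BB_k$ in the last range. For $\sigma\ge1$ we obtain
\[
L(s,P_k)-1\ll_\eps\frac{\log k}{k^{1/3}}+\frac{\log X}{k^{1/2}}+\frac{(\log k)^{1/8}}{(\log X)^{1/8-\eps}}\ll k^{-1/20},
\]
on taking $\eps=1/200$.
\end{proof}

\end{document}
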